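# An optimal black potential for spinless particles: no gain and no reflection at any energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the absorption of Klein–Gordon particles by a local, energy independent complex potential $V$ with finite total loss $\Gamma=-\int \mathrm{Im}\,V\,dx$. We construct potentials without gain whose left and right reflectances vanish exactly at every energy above threshold, and whose transmittance stays below $e^{-2\Gamma}$. The loss $\Gamma$ can be arbitrarily large. No integrable, square integrable potential with the same loss has a smaller worst-case transmittance. The potentials decay as $|x|^{-\beta}$ with $\beta$ arbitrarily close to 2, and $\beta>2$ is impossible. Their time reverses are reflectionless amplifiers. A waveguide analog is also given.

## 1 Introduction

A non-Hermitian potential can absorb an incoming wave completely. The effect is called critical coupling for incidence from one side and coherent perfect absorption for incidence from both [1, 2]. It normally occurs at isolated energies. Ghatak, Hasan and Mandal [3] asked for a *black potential*, which absorbs almost everything at every energy. They proposed a complex Hulthén potential in the Klein–Gordon (KG) equation, with small but nonzero reflection and a separate tuning at low energy.

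Exact results have since been found for the Helmholtz equation. Spatial Kramers–Kronig media do not reflect from one side [4], and they can absorb without gain if they have $1/x$ tails [5]. The closest work to ours is by King, Horsley and Philbin [6], who remove the transmission as well. Their total loss is infinite, the scattering states are not asymptotically plane waves, and the absence of reflection is guaranteed on one side only. They mention suppression from both sides as a possibility. The known profiles that are reflectionless from both sides are lossless [7, 8] or contain gain [9, 10]. Perfectly matched layers [11] modify the derivative terms of the equation. A recent KG absorber [12] uses a singular potential and an ingoing boundary condition.

The aim here is to obtain exact two-sided reflectionlessness together with arbitrarily strong absorption, uniformly in energy, from a bounded integrable potential without gain. To our knowledge this has not been done before. We use the equation of [3], in units $\hbar=c=m=1$:

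$$\phi''+\big[(E-V(x))^2-1\big]\phi=0,\qquad E>1,\quad k=\sqrt{E^2-1}. \tag{1}$$

The current $j=\mathrm{Im}(\bar\phi\phi')$ obeys

$$j'=2(E-\mathrm{Re}\,V)\,\mathrm{Im}\,V\,|\phi|^2. \tag{2}$$

We call $V$ *passive* if $\mathrm{Im}\,V\le0$ and $\mathrm{Re}\,V<1$, so that flux is never created.

**Theorem.** *Let $3/2<\beta<2$, $\Gamma_0>0$ and $\varepsilon>0$. There is a potential $V\in C^2(\mathbb R)$ with $V=O(|x|^{-\beta})$, $|V|\le 1/4$, $\mathrm{Im}\,V<0$ everywhere and $|\Gamma-\Gamma_0|<\varepsilon$, such that for every $E>1$*

$$R_l(E)=R_r(E)=0,\qquad T(E)\le\exp\Big[-2\Gamma\Big(1+\frac1{10E^2}\Big)\Big]. \tag{3}$$

Thus every incoming wave, from either side or from both with any relative phase, loses more than the fraction $1-e^{-2\Gamma}$ of its flux.

Sec. 2 first shows that this result is optimal. Sec. 2.1 treats low energy scattering, and Sec. 2.2 removes the reflection and proves the theorem. Sec. 3 gives the waveguide analog and Sec. 4 the conclusions. The four lemmas are proved in the Appendix.

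## 2 Scattering and absorption in a passive potential

At an intermediate stage we allow a scalar term $U(x)$ and write

$$\phi''+P\phi=0,\qquad P=(E-V)^2-1-U. \tag{4}$$

Choose a nonvanishing function $q$ with $q-k\in L^1$, and with $q\to k$, $q'\to0$ at infinity. Put

$$\phi_\pm=q^{-1/2}e^{\pm i\theta},\quad \theta=\int_0^xq,\quad \mathcal T(q)=q^{1/2}(q^{-1/2})'',\quad \rho=P-q^2+\mathcal T(q).$$

Then $\phi_\pm''+P\phi_\pm=\rho\phi_\pm$. If $\rho\in L^1$, variation of constants gives exact solutions $(g_+,g_-)=(\phi_+,\phi_-)Y$, with derivatives $(\phi_+',\phi_-')Y$, where

$$Y'=KY,\qquad K=\frac{i\rho}{2q}\begin{pmatrix}1&e^{-2i\theta}\\-e^{2i\theta}&-1\end{pmatrix},\qquad Y(-\infty)=I. \tag{5}$$

Let $M=Y(+\infty)$, so that $\det M=1$, and let $(f_+,f_-)=(g_+,g_-)M^{-1}$. The $g_\pm$ are pure waves at $-\infty$ and the $f_\pm$ are pure waves at $+\infty$. Since $f_+=M_{22}g_+-M_{21}g_-$, the transmission amplitude is

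$$t=\frac{1}{M_{22}}\exp\Big(i\int_{\mathbb R}(q-k)\,dx\Big). \tag{6}$$

The reflection amplitudes $r_l$ and $r_r$ are nonzero multiples of $M_{21}/M_{22}$ and $M_{12}/M_{22}$. As usual $T=|t|^2$ and $R_{l,r}=|r_{l,r}|^2$. We call (4) *reflectionless* if $M_{12}=M_{21}=0$ for all $E>1$.

The following are versions of the standard eikonal and threshold laws.

**Proposition.** *Let $U=0$ and $V\in L^1\cap L^2$.*

*(a) $T$ never vanishes, and $T\to e^{-2\Gamma}$ as $E\to\infty$.*

*(b) If $V$ is bounded and passive, $\Gamma>0$ and $\int|xV|\,dx<\infty$, then $R_l,R_r\to1$ as $E\to1$.*

*Proof.* (a) Take $q=k$. Then (6) gives $t\ne0$. As $E\to\infty$, the diagonal part of $K$ tends to $-iV\sigma_3$ in $L^1$, where $\sigma_j$ are the Pauli matrices. Conjugate this part away. The remaining coefficient is bounded in $L^1$, and its indefinite integral tends to zero uniformly by the Riemann–Lebesgue lemma. One integration by parts gives $M\to\exp(-i\sigma_3\int V)$, so $t\to\exp(-i\int V)$.

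(b) Let $e_\pm(x,k)\sim e^{\pm ikx}$ at $\pm\infty$ be the Jost solutions. By the first moment condition, their Volterra series and those of their derivatives converge uniformly for real $k$ near $0$, as in [13]. Suppose that $e_+$ and $e_-$ are proportional at $k=0$. Their current then vanishes at both ends. This contradicts (2), because a nonzero solution has only isolated zeros. Their Wronskian $W$ is therefore nonzero at $k=0$, and

$$r_l=-\frac{W(e_+(k),e_-(-k))}{W(e_+(k),e_-(k))}\to-1.$$

The same argument applies to $r_r$. ∎

By (a), $\sup_ET\ge e^{-2\Gamma}$, and the theorem attains equality. By (b), the theorem is false for $\beta>2$.

The proposition covers every nonsingular decaying Hulthén potential, so the decay $T\to0$ reported in [3] needs a comment. The asymptotic wave there is $AQ_1^{ik/\alpha_1}e^{ikx}+BQ_1^{-ik/\alpha_1}e^{-ikx}$, and $r_l$ is taken to be $B/A$. The ratio of the plane wave amplitudes is instead $(B/A)Q_1^{-2ik/\alpha_1}$, in which the exponentially small factor cancels. The same happens for $t$. Moreover, the plotted examples have $\mathrm{Re}\,\alpha_{1,2}<0$, for which the potential does not tend to zero.

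### 2.1 Low energy scattering

An attractive real part accelerates slow particles and reduces their reflection, a known device in the design of absorbing potentials [14, 15]. Part (b) shows that the potential must also have long range. We start from

$$V_0(x)=-\delta\Big(\frac L\ell\Big)^{\beta}-i\,\frac{\Gamma_0L}{\pi\ell^2},\qquad \ell=\sqrt{L^2+x^2}, \tag{7}$$

whose total loss is $\Gamma_0$. The depth $0<\delta\le1/8$ depends only on $\beta$ and is fixed in Lemma 4. The length $L$ is chosen last and is large. Constants $C$ and implied constants never depend on $x$, $E$ or $L$. We write

$$\langle x\rangle=\sqrt{1+x^2},\qquad \Lambda=LE^2/k .$$

Note that $\Lambda$ dominates $L$, $E$ and $1/k$.

A *background* is a family $V=V_0+v$, where $v$ is smooth and supported in $(0,1)$, and each $v^{(j)}$ is $O(L^{-n})$ for all $n$. For a background, with $U=0$, put

$$z=E-V,\qquad p=\sqrt{z^2-1},\qquad \mathrm{Re}\,p>0.$$

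We use the usual phase-integral iteration [16],

$$q_0=p,\qquad q_{n+1}^2=p^2+\mathcal T(q_n).$$

**Lemma 1.** *Given $m$, take $q=q_n$ with $n$ large enough in terms of $m$ and $\beta$. For any background and large $L$:*

*(i) For $E\ge1$ and $i,j\le m$, we have $|e^{\pm i\theta}|\le C$ and $|\partial_E^i\partial_x^jK|\le C(E\ell)^{-m}$.*

*(ii) For $E>1$, we have $q-k=O(\Lambda^\kappa\langle x\rangle^{-\beta})$, while $q-p$ and $p'$ are $O(\Lambda^\kappa\langle x\rangle^{-1-\beta})$. The same holds for all their derivatives in $x$ and $E$. The exponent $\kappa$ depends only on $n$ and the order of the derivative.*

*For the lowest order choice $q=p$, we have $|e^{\pm i\theta}|\le C$ and $\int|\rho/q|\,dx\le C/(LE)$.*

The reflection of a background is thus smaller than every power of $1/(LE)$, but it need not vanish at threshold. A small local correction makes it vanish there to high order.

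**Lemma 2.** *Fix $q=q_n$ as in Lemma 1 with $m=12$. For every $N\ge12$ there is a background such that*

$$|\partial_E^jM_{12}|+|\partial_E^jM_{21}|\le C\Lambda^{-N}\qquad(E>1,\ j\le6).$$

### 2.2 Bidirectional absorption without reflection

Corrections are measured in the space $\mathcal H^n$ with the weighted Sobolev norm

$$\|f\|_n=\|(\ell/L)^2f\|_{H^n(\mathbb R)}.$$

The Sobolev and Cauchy–Schwarz inequalities give

$$|f|\le C(L/\ell)^2\|f\|_1,\qquad \int|f|\,dx\le CL^{1/2}\|f\|_0. \tag{8}$$

#### 2.2.1 Removing the reflection

Lemma 2 allows us to remove the remaining reflection by a dressing transformation with a rapidly decaying correction. The price is a small scalar term.

**Lemma 3.** *For large $L$ there are $\tilde V,\tilde U$ with $\|\tilde V-V_0\|_3+\|\tilde U\|_3\le L^{-4}$ for which (4) is reflectionless.*

#### 2.2.2 Removing the scalar term

For positive energies, an infinitesimal scalar term can be exchanged for a change of $V$ that does not depend on $E$.

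**Lemma 4.** *Let $\delta$ be small and $L$ large. On the ball $\|V-V_0\|_3,\|U\|_3\le1/L$ there are linear operators $\mathcal K(V,U):\mathcal H^2\to\mathcal H^3$, of norm at most $C$ and Lipschitz in $(V,U)$, such that*

$$\int\zeta f^2\,dx=\int(\mathcal K\zeta)(E-V)f^2\,dx. \tag{9}$$

*This holds for all $\zeta\in\mathcal H^2$, all $E>1$, and both solutions $f\sim e^{\pm ikx}$ $(x\to+\infty)$ of (4).*

For $0\le s\le1$ put $U_s=(1-s)\tilde U$, and solve the ordinary differential equation in $V_0+\mathcal H^3$

$$\partial_sV=\tfrac12\,\mathcal K(V,U_s)\tilde U,\qquad V|_{s=0}=\tilde V.$$

The right side is Lipschitz and has norm $O(L^{-4})$. Hence the solution exists up to $s=1$ and satisfies

$$\|V-V_0\|_3\le L^{-3}. \tag{10}$$

Along the flow $\partial_sP=\tilde U-2(E-V)\partial_sV$, so (9) gives $\int f^2\partial_sP\,dx=0$. Differentiating (4) in $s$ gives

$$W(f,\partial_sf)'=-f^2\partial_sP.$$

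This Wronskian vanishes at $+\infty$, and therefore also at $-\infty$. If $f\sim a_1e^{\pm ikx}+a_2e^{\mp ikx}$ there, then $a_1\partial_sa_2-a_2\partial_sa_1=0$. The nonzero vector $(a_1,a_2)$ thus stays on a fixed complex line. Since $a_2=0$ initially, $a_2=0$ throughout, for both signs.

At $s=1$ the scalar term is gone. We have obtained a reflectionless potential $V\in C^2$ for Eq. (1).

#### 2.2.3 Passivity and transmission

By (8) and (10), $|V-V_0|\le CL^{-3}(L/\ell)^2$. On the other hand, $\mathrm{Im}\,V_0=-(\Gamma_0/\pi L)(L/\ell)^2$. For large $L$ it follows that

$$\mathrm{Im}\,V<0,\qquad |V|\le\tfrac14,\qquad V=O(|x|^{-\beta}),\qquad \Gamma=\Gamma_0+O(L^{-2}).$$

We estimate $T$ from (6), with two choices of $q$.

**Case 1: $1<E\le2$.** Take $q=p$ computed from $V_0$. Then $\rho=\mathcal T(p)+O(|V-V_0|)$. Lemma 1 and the lower bound (A1) for $|p|$ give

$$\int|\rho/q|\,dx\le \frac CL+CL^{-3}\int(L/\ell)^{2-\beta/2}dx\le \frac CL .$$

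**Case 2: $E\ge2$.** Take $q=p$ computed from $V$. Then $p'=-zV'/p$ and $p''=-zV''/p-V'^2/p^3$. Hence $|\rho/q|\le C(|V''|+|V'|^2)/E^2$, whose integral is $O(1/(LE^2))$. Also $0<\mathrm{Im}\,p\le C\,\mathrm{Im}\,z$, so $e^{\pm i\theta}$ is bounded.

In both cases $M_{22}=1+O(1/(LE^2))$. Moreover $p-z=-1/(p+z)$ and $|p+z|\le3E$, so

$$\mathrm{Im}\,p=\mathrm{Im}\,z+\frac{\mathrm{Im}(p+z)}{|p+z|^2}\ge\Big(1+\frac1{9E^2}\Big)\mathrm{Im}\,z.$$

Eq. (6) now gives

$$\log T\le-2\Gamma\Big(1+\frac1{9E^2}\Big)+\frac C{LE^2}.$$

For large $L$ this implies (3), and the theorem is proved. ∎

The absorber has no growing modes. Indeed, a square integrable solution with $\mathrm{Im}\,E>0$ would satisfy $\int(z^2-1)|\phi|^2=\int|\phi'|^2$. Since $\mathrm{Im}\,z>0$, the imaginary part of this identity forces $\mathrm{Re}\,z$ to vanish somewhere. Then $|\mathrm{Re}\,z|\le1/2$ everywhere, and the left side has negative real part, a contradiction.

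Complex conjugation of the solutions shows that the time reversed potential $\bar V$ is also reflectionless. Its transmittance is $1/T>e^{2\Gamma}$ at every energy.

## 3 Waveguide analog of the potential

Consider a rectangular metal waveguide of constant cross section, filled with a nonmagnetic medium whose permittivity $\epsilon(x,\omega)$ varies along the axis. Choose units in which the speed of light and the cutoff frequency of the empty guide are 1. The electric field amplitude of the $TE_{10}$ mode obeys

$$\phi''+[\omega^2\epsilon(x,\omega)-1]\phi=0.$$

This is Eq. (1) with $E=\omega$ when $\epsilon=(1-V(x)/\omega)^2$. For the potential of the theorem,

$$\mathrm{Im}\,\epsilon=-2\omega^{-2}(\omega-\mathrm{Re}\,V)\,\mathrm{Im}\,V>0\qquad(\omega>1).$$

The filling is therefore a lossy attenuator, exactly matched at both ports at every frequency above cutoff. This is a correspondence between equations; we do not identify a material with this dispersion.

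## 4 Conclusions and Discussions

A black potential for the KG equation exists in the strongest form that the class $L^1\cap L^2$ permits. Both reflectances vanish identically, no gain is used, and the worst-case transmittance equals the lower bound $e^{-2\Gamma}$. The estimate holds uniformly from threshold to infinite energy.

The potential is defined by convergent procedures rather than in closed form, but it is a small correction of the elementary profile (7). That profile already obeys the bound on $T$ in (3), and its reflectances are $O((LE)^{-n})$ for every $n$.

We have not optimized the width $L$, and the borderline decay $\beta=2$ remains undecided. No claim is made for the antiparticle branch $E<-1$.

## Appendix: Proofs of the lemmas

### A.1 Proof of Lemma 1

For large $L$ we have $0<\mathrm{Im}\,z\le\mathrm{Re}\,z-1$ and $|z-1|\ge\frac12E\delta(L/\ell)^\beta$. Thus $0<\arg p\le\pi/4$. Using $\mathrm{Im}\,p=\mathrm{Re}\,z\,\mathrm{Im}\,z/\mathrm{Re}\,p$, we find

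$$|p|\ge C^{-1}\max\{k,\ E(L/\ell)^{\beta/2}\},\qquad 0<\mathrm{Im}\,p\le CL^{-1}(L/\ell)^{2-\beta/2}. \tag{A1}$$

Since $\beta<2$, it follows that $\int\mathrm{Im}\,p\,dx\le C$. The local expansion parameter $h=1/(\ell|p|)$ satisfies

$$h\le C(E\ell)^{-(1-\beta/2)},\qquad \int \frac h\ell\,dx\le\frac C{LE}. \tag{A2}$$

Write $f\in\mathcal S(w)$ if $|\partial_E^i\partial_x^jf|\le C_{ij}\,w\,\ell^{2i-j}$ for all $i,j$. We have $z\pm1\in\mathcal S(|z\pm1|)$. Hence $p^{\pm1}\in\mathcal S(|p|^{\pm1})$ and $(\log p)'\in\mathcal S(1/\ell)$. Since

$$\mathcal T(q)=-\tfrac12(\log q)''+\tfrac14\big((\log q)'\big)^2,$$

the first residual $\rho_0=\mathcal T(p)$ lies in $\mathcal S(\ell^{-2})$. With (A2), this proves the assertion for $q=p$.

The iteration gives

$$\log\frac{q_{n+1}}{q_n}=\tfrac12\log\Big(1+\frac{\rho_n}{q_n^2}\Big),\qquad \rho_{n+1}=\mathcal T(q_{n+1})-\mathcal T(q_n).$$

By induction, $q_n/p-1\in\mathcal S(h^2)$ and $\rho_n\in\mathcal S(\ell^{-2}h^{2n})$. In particular $\int|q_n-p|\,dx\le C/(LE)$, so $e^{\pm i\theta}$ is bounded.

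Now $K=O(\ell^{-1}h^{2n+1})$. Taking up to $m$ derivatives in each variable costs a power of $E\ell$ that does not depend on $n$. By (A2), assertion (i) holds for large $n$.

For (ii), use

$$p-k=\frac{V^2-2EV}{p+k},\qquad p'=-\frac{zV'}p,\qquad q_{n+1}-p=\frac{\mathcal T(q_n)}{q_{n+1}+p}.$$

All denominators have modulus at least $k/C$, and $V^{(j)}=O(L^2\langle x\rangle^{-\beta-j})$. Each term of $\mathcal T(q_n)$ contains an $x$-derivative of $q_n$. The assertion follows by induction. ∎

### A.2 Proof of Lemma 2

A change of $q$ multiplies $M_{12}$ and $M_{21}$ by factors bounded above and below, provided $e^{\pm i\theta}$ is bounded for both choices. By Lemma 1, every background therefore satisfies, for any such choice,

$$|M_{12}|+|M_{21}|=O((LE)^{-m})\quad\text{for all }m. \tag{A3}$$

We also use the elementary inequality, valid on an interval of length $s$,

$$\sup|f^{(j)}|\le C\big(s^{-j}\sup|f|+s^{r-j}\sup|f^{(r)}|\big),\qquad j<r. \tag{A4}$$

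Seek $v=\sum_{\nu=1}^{4N}c_\nu v_\nu$, with fixed $v_\nu\in C_c^\infty(0,1)$ and complex $c_\nu$. For the moment build $q$ from $V_0$ alone, with $m=4N$. Then $v$ enters (5) only through the additional residual $v^2-2(E-V_0)v$. The matrix $M$ is holomorphic in $c$. Its first $4N$ derivatives in $E\in[1,2]$ are bounded uniformly in $L$ for $|c|\le1$. Define

$$\Psi_L(c)=\big(\partial_E^jM_{12},\ \partial_E^jM_{21}\big)_{E=1,\ 0\le j<2N}\in\mathbb C^{4N}.$$

By (A3) and (A4), $\Psi_L(0)$ is smaller than every power of $1/L$.

As $L\to\infty$, the part of $K$ not involving $v$ tends to zero in $L^1$, together with its $E$-derivatives. On $(0,1)$, the function $q$ converges smoothly to $p_*(E)=\sqrt{(E+\delta)^2-1}$. Hence $\Psi_L$ converges uniformly to a holomorphic map $\Psi_\infty$ with $\Psi_\infty(0)=0$. Its differential at $0$ consists of the functionals

$$v\mapsto\mp i\,\partial_E^j\Big[\frac{E+\delta}{p_*}\int v\,e^{\mp2ip_*x}dx\Big]_{E=1}.$$

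Since $\partial_Ep_*\ne0$, these are invertible triangular combinations of the moments $\int v\,x^je^{\mp2ip_*(1)x}dx$. The moments are linearly independent because $p_*(1)>0$. We can therefore choose the $v_\nu$ so that $d\Psi_\infty(0)=I$.

Cauchy's estimates give $\|d\Psi_L-I\|\le1/2$ on a fixed ball for large $L$. The contraction principle gives a zero of $\Psi_L$ with $|c|\le2|\Psi_L(0)|$. Thus $V_0+v$ is a background, and Taylor's theorem gives $|M_{12}|+|M_{21}|\le Ck^{4N}$ for $E\le2$.

Return to the $q$ of the lemma. Taking the geometric mean with (A3) for $E\le2$, and using (A3) alone for $E\ge2$, gives

$$|M_{12}|+|M_{21}|\le C\Lambda^{-2N}.$$

Finally apply (A4) on $[E,E+s]$ with $r=12$ and $s=\Lambda^{-N/6}$. On this interval $\Lambda$ changes by a bounded factor, and $\partial_E^{12}M$ is bounded by Lemma 1. ∎

### A.3 Proof of Lemma 3

We use the dressing method [17], the integral equation of Beals and Coifman [18], and triangular factorizations as in Deift and Zhou [19]. Riemann–Hilbert methods for energy dependent potentials appear in [20]. The estimates needed are proved here.

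**Step 1: setting.** Take the background $V$ of Lemma 2. For $\psi=(\phi,\ \phi'-iz\phi)^T$, Eq. (4) becomes

$$\psi'=A\psi,\qquad A=\begin{pmatrix}iz&1\\1+U+iV'&-iz\end{pmatrix}, \tag{A5}$$

at present with $U=0$. Let $\mathbf f_\pm,\mathbf g_\pm$ be the vectors belonging to $f_\pm,g_\pm$. Each pair has determinant $-2i$.

Call a function of $(x,E)$ *tame* if its derivatives $\partial_E^i\partial_x^j$, $0\le i,j\le6$, are $O(\Lambda^\kappa)$ for some $\kappa$ independent of $N$. Call it *flat* if they are $O(\Lambda^{\kappa-N})$. Flat functions are extended by zero to $E\le1$. Only finitely many exponents $\kappa$ occur below. Fix $N\ge14$ large compared with them, and put $\eta=L^{-N/2}$. Flat functions are then $O(\eta)$ in $L^1\cap H^6$ as functions of $E$.

By Lemma 1, $Y-I$ for $x\le0$ and $YM^{-1}-I$ for $x\ge0$ are $O(\ell^{-11})$, together with the required derivatives. Also $\theta-kx$ is tame. Hence $e^{\mp ikx}\mathbf f_\pm$ is tame for $x\ge0$, and $e^{\mp ikx}\mathbf g_\pm$ is tame for $x\le0$. More precisely, for $x\le0$,

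$$\mathbf g_\pm=q^{-1/2}e^{\pm i\theta}\Big[\begin{pmatrix}1\\ \pm ip-iz\end{pmatrix}+\langle x\rangle^{-1-\beta}\cdot\text{tame}\Big]. \tag{A6}$$

The leading vectors are eigenvectors of $A_0=iz\sigma_3+\sigma_1$, with eigenvalues $\pm ip$.

**Step 2: the jump matrix.** Put $J=I$ for $E\le1$. For $E>1$ define $J(x,E)$ by

$$J\mathbf f_+=\mathbf g_+/M_{11},\qquad J\mathbf g_-=M_{22}\mathbf f_-. \tag{A7}$$

This is possible because $M$ is close to $I$. Since $J$ maps solutions to solutions, $J'=AJ-JA$. On each half-line it factors as

$$J=(I+n_-)D(I+n_+).$$

For $x\ge0$ we have $D=I$ and

$$n_\pm\mathbf f_\pm=0,\qquad n_+\mathbf f_-=-\frac{M_{12}}{M_{22}}\mathbf f_+,\qquad n_-\mathbf f_+=\frac{M_{21}}{M_{11}}\mathbf f_-.$$

For $x\le0$ we have $D\mathbf g_\pm=e^{\pm d}\mathbf g_\pm$, where $d=-\log(1+M_{12}M_{21})$ is flat, and

$$n_\pm\mathbf g_\mp=0,\qquad n_+\mathbf g_+=\frac{M_{21}}{M_{22}}\mathbf g_-,\qquad n_-\mathbf g_-=-\frac{M_{12}}{M_{11}}\mathbf g_+.$$

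Both factorizations are checked by applying them to $\mathbf f_+$ and $\mathbf g_-$. They show that $\det J=1$. Each $n_\pm$ is nilpotent, and its entries are quadratic in the vector that it annihilates. Therefore

$$n_\pm=e^{\pm2ik|x|}\cdot\text{flat}. \tag{A8}$$

**Step 3: dressing.** Let $\Pi_\pm$ be the projections of $L^2(dE)$ onto the Hardy spaces of the upper and lower half-planes. Put

$$\mathcal LX=X+\Pi_-[X(J-I)].$$

We have $J-I=O(\eta)$ in $L^1\cap L^\infty$ and $\partial_EJ=O(\eta\langle x\rangle)$ in $L^2\cap L^\infty$. The Neumann series inverts $\mathcal L$ on $L^2$. Difference quotients show that the inverse preserves $H^1$, and

$$\|X\|_{L^2}\le2\|\mathcal LX\|_{L^2},\qquad \|\partial_EX\|_{L^2}\le2\|\partial_E\mathcal LX\|_{L^2}+C\langle x\rangle\|X\|_{L^2}. \tag{A9}$$

Solve $\mathcal L(G_--I)=-\Pi_-(J-I)$, and for nonreal $E$ define

$$G(x,E)=I+\frac1{2\pi i}\int\frac{[G_-(J-I)](x,E')}{E'-E}\,dE'.$$

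This function is bounded in $E$, tends to $I$ at infinity, and is $C^5$ in $x$. Its boundary values $G_\pm$ are continuous and satisfy $G_+=G_-J$. Liouville's theorem gives $\det G=1$. Along the imaginary axis,

$$G=I+\frac{G_1}E+o(1/E),\qquad G_1=-\frac1{2\pi i}\int G_-(J-I)\,dE.$$

Because $J'=AJ-JA$, the matrix $\tilde A=G'G^{-1}+GAG^{-1}$ has no jump. Thus $\tilde A-A$ is entire in $E$ and grows at most linearly. It tends to $i[G_1,\sigma_3]$ along the imaginary axis, so it equals this constant. Hence

$$\tilde A=\begin{pmatrix}iz&a\\b+iV'&-iz\end{pmatrix},\qquad \begin{pmatrix}0&a\\b&0\end{pmatrix}=\sigma_1+i[G_1,\sigma_3], \tag{A10}$$

where $a$ and $b$ do not depend on $E$.

**Step 4: the diagonal factor.** For $x\ge0$ put $D_0=H=I$ and $c=0$. For $x\le0$ put $D_0=\exp(dA_0/(ip))$ and

$$\gamma=\frac1{2\pi i}\int\frac{d(E')}{ip(x,E')}\frac{dE'}{E'-E},\qquad c=-\frac1{2\pi i}\int\frac{d(E')}{p(x,E')}\,dE',\qquad H=e^{-c\sigma_3}e^{\gamma A_0}.$$

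By (A6),

$$D-D_0=\langle x\rangle^{-1-\beta}\cdot\text{flat}. \tag{A11}$$

We have $c=O(\eta)$. By Lemma 1(ii), its $x$-derivatives are $O(\eta\langle x\rangle^{-1-\beta})$.

Both $\gamma$ and $iE\gamma-c$ are Cauchy transforms of flat functions. Hence $H_\pm-I\in\Pi_\pm H^6$ with norm $O(\eta)$, and the same holds for their $x$-derivatives. The jump of $\gamma$ gives $H_+=H_-D_0$.

The coefficient of $1/E$ in $H$ is $H_1=-\frac1{2\pi i}\int(H_+-H_-)\,dE$. Letting $E\to i\infty$ in the identity $HA_0H^{-1}=e^{-c\sigma_3}A_0e^{c\sigma_3}$ gives

$$\sigma_1+i[H_1,\sigma_3]=\begin{pmatrix}0&e^{-2c}\\e^{2c}&0\end{pmatrix}. \tag{A12}$$

**Step 5: decay in $x$.** Compare $G_\pm$ with $F_\pm=H_\pm(I\pm n_\pm)$. The error in the jump relation is

$$\Delta=F_+-F_-J=H_-(D_0-D)(I+n_+).$$

Substitution shows that $X=G_--F_-$ satisfies

$$\mathcal LX=\Pi_+(H_-n_-)-\Pi_-(H_+n_+)+\Pi_-\Delta. \tag{A13}$$

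By (A8) and (A11), $\Delta$ is $O(\eta\langle x\rangle^{-1-\beta})$ in $L^1\cap L^2$ and $O(\eta\langle x\rangle^{-\beta})$ in $H^1$.

For $\tau\ge0$, the phase $2k|x|+\tau E$ has $E$-derivative at least $2|x|+\tau$. The ratios of its higher derivatives to its first derivative are bounded by powers of $\Lambda$. For $|x|\ge1$, five integrations by parts therefore give

$$\Big|\int H_\pm n_\pm e^{\pm i\tau E}dE\Big|\le C\eta\,(|x|+\tau)^{-5}. \tag{A14}$$

Flatness removes the boundary terms. By Plancherel's theorem, the first two terms of (A13) are $O(\eta\langle x\rangle^{-7/2})$ in $H^1$. For $|x|\le1$ this bound is immediate. Now (A9) gives

$$\|X\|_{L^2}\le C\eta\langle x\rangle^{-1-\beta},\qquad \|X\|_{H^1}\le C\eta\langle x\rangle^{-\beta}. \tag{A15}$$

The $L^2$ bound also holds for $\partial_x^jX$, $j\le5$, by induction on $j$ in (A13). Indeed, differentiation in $x$ preserves the forms (A8) and (A11), and $\partial_x^j(J-I)=O(\eta)$ in $L^1\cap L^\infty$.

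Next integrate over $E$ the identity

$$G_-(J-I)=(H_+-H_-)+H_+n_++H_-n_-+X(J-I)-\Delta.$$

By (A14) with $\tau=0$ and (A15), $G_1-H_1=O(\eta\langle x\rangle^{-1-\beta})$. Comparing (A10) with (A12), we obtain on each half-line

$$a-e^{-2c},\ \ b-e^{2c}=O(\eta\langle x\rangle^{-1-\beta}), \tag{A16}$$

together with five derivatives.

**Step 6: the new potentials.** Multiplying solutions by $\mathrm{diag}(a^{-1/2},a^{1/2})$ turns (A10) into the form (A5), with

$$\tilde V=V-\frac{ia'}{2a},\qquad \tilde U=ab-1+i(a-1)V'-i(\tilde V-V)'.$$

By (A16), both $\tilde V-V$ and $\tilde U$ are $O(L^2\eta\langle x\rangle^{-1-\beta})$, with three derivatives. Since $\beta>3/2$, the function $\langle x\rangle^{1-\beta}$ is square integrable. Their $\mathcal H^3$ norms are therefore $O(L^2\eta)$, which gives the bound in the lemma.

Finally, (A7) gives two nonzero solutions of $\psi'=\tilde A\psi$:

$$G_+\mathbf f_+=G_-\mathbf g_+/M_{11},\qquad G_+\mathbf g_-=M_{22}G_-\mathbf f_-.$$

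By (A15) and $G_+-F_+=XJ-\Delta$, we have $G_\pm-F_\pm\to0$ as $|x|\to\infty$, at each $E$. Up to $o(1)$, the first solution is thus $\mathbf f_+$ at $+\infty$ and $H_-\mathbf g_+/M_{11}$ at $-\infty$. The second is $M_{22}\mathbf f_-$ at $+\infty$ and $H_+\mathbf g_-$ at $-\infty$.

The factors $H_\pm$ and $a$ have limits at both ends. Hence the first solution is a pure $e^{ikx}$ wave at both ends, and the second is a pure $e^{-ikx}$ wave. The new equation is reflectionless. ∎

### A.4 Proof of Lemma 4

The argument combines the third order equation for squared solutions, familiar from soliton theory, with a separation of positive and negative energies in the spirit of [21]. Flows that preserve reflectivity were used to design media in [10].

Let $P_\lambda$ denote $P$ at energy $\lambda$, and put

$$\mathcal D_\lambda\chi=\chi'''+4P_\lambda\chi'+2P_\lambda'\chi.$$

The function $F=f^2$ satisfies $\mathcal D_EF=0$. Hence, for $\chi=\int_{-\infty}^xy$ with $y\in\mathcal H^2$,

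$$\int F\,\mathcal D_E\chi\,dx=\big[F\chi''-F'\chi'+(F''+4PF)\chi\big]_{-\infty}^{\infty}=0.$$

Here we used that $F''+4PF=2(f'^2+Pf^2)\to0$ at $+\infty$. Direct calculation gives

$$(\mathcal D_E-\mathcal D_\lambda)\chi=4(E-\lambda)\big[(E-V)y+(\lambda-V)y-V'\chi\big].$$

Consequently, if $\mathcal D_{i\tau}\chi=-4\xi$ with $\tau$ real, then

$$\frac1{E-i\tau}\int F\xi\,dx=\int F\big[(E-V)y+(i\tau-V)y-V'\chi\big]dx. \tag{A17}$$

The equation $\mathcal D_{i\tau}\chi=-4\xi$ is equivalent to $y+\mathcal R_\tau B_\tau y=\mathcal R_\tau\xi$, where

$$\mathcal R_\tau=(1+\tau^2-\tfrac14\partial_x^2)^{-1},\qquad B_\tau y=(U+2i\tau V-V^2)y+\big[(i\tau-V)V'+\tfrac12U'\big]\chi.$$

In Fourier space the weight $(\ell/L)^2$ acts as $1-L^{-2}\partial^2$. Differentiating the multiplier of $\mathcal R_\tau$ shows that, uniformly in $L$,

$$\|\mathcal R_\tau\xi\|_2\le C\langle\tau\rangle^{-2}\|\xi\|_2,\qquad \|\mathcal R_\tau\xi\|_3\le C\langle\tau\rangle^{-1}\|\xi\|_2.$$

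In the same way, $\int\mathcal R_\tau\,d\tau=\pi(1-\frac14\partial_x^2)^{-1/2}$ is bounded from $\mathcal H^2$ to $\mathcal H^3$.

On the ball of the lemma, for large $L$,

$$\|V\|_{C^2}+\|U\|_{C^2}\le C\delta,\qquad \|V'\|_2+\|U'\|_2\le C\delta L^{-1/2}.$$

The second bound uses $\beta>3/2$. From here on $C$ depends only on $\beta$. By (8), $\|\chi\|_{C^2}\le CL^{1/2}\|y\|_2$, so

$$\|B_\tau y\|_2\le C\delta\langle\tau\rangle\|y\|_2.$$

For small $\delta$, the Neumann series converges for every real $\tau$ and every $\xi\in\mathcal H^2$. It gives a solution $y_\tau$ with

$$\|y_\tau\|_2\le\frac{C\|\xi\|_2}{\langle\tau\rangle^{2}},\qquad \|y_\tau-\mathcal R_\tau\xi\|_2\le\frac{C\delta\|\xi\|_2}{\langle\tau\rangle^{3}},\qquad \|y_\tau-\mathcal R_\tau\xi\|_3\le\frac{C\delta\|\xi\|_2}{\langle\tau\rangle^{2}}.$$

Define

$$\mathcal A\xi=\int y_\tau\,d\tau,\qquad \mathcal B\xi=\int\big[i\tau(y_\tau-\mathcal R_\tau\xi)-Vy_\tau-V'\chi_\tau\big]d\tau.$$

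These estimates show that $\mathcal A:\mathcal H^2\to\mathcal H^3$ is bounded, and that $\|\mathcal B\|\le C\delta$ on $\mathcal H^2$. Both operators are Lipschitz in $(V,U)$, because $B_\tau/\langle\tau\rangle$ is Lipschitz uniformly in $\tau$. Neither depends on $E$.

Integrate (A17) over a symmetric interval in $\tau$, and let the interval grow. The term $i\tau\mathcal R_\tau\xi$ is odd in $\tau$ and contributes nothing. Since $E>0$, the integral of $(E-i\tau)^{-1}$ tends to $\pi$. Therefore

$$\int F\,(\pi-\mathcal B)\xi\,dx=\int F\,(E-V)\,\mathcal A\xi\,dx.$$

For small $\delta$ the operator $\pi-\mathcal B$ is invertible, and $\mathcal K=\mathcal A(\pi-\mathcal B)^{-1}$ satisfies (9). ∎
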